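\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\oma}{\otimes_{\max}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\varphi}

\title{\bf Quantum Group Actions,\\ Nuclear Pairs and Coamenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact quantum group $H$ has faithful Haar state and
bounded counit if and only if, for all actions $\alpha$ of $H$ on a
$C^*$-algebra $A$ and all $C^*$-algebras $B$, uniqueness of the $C^*$-norm
passes from $A^\alpha\odot B$ to $A\odot B$. Indeed every other $H$ acts
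continuously on a separable $A$ so that $A^\alpha$ has both the weak
expectation property and the local lifting property, while $A$ has neither.
When the counit is bounded and degenerate actions are admitted, the
permanence of nuclearity alone forces the Haar state to be faithful.
\end{abstract}

\section{Introduction}
A compact quantum group $H$ in the sense of Woronowicz \cite{W} is called
{\it coamenable} when its Haar state is faithful and its counit is bounded,
cf.\ \cite{BMT}. Under these two hypotheses Doplicher, Longo, Roberts and
Zsid\'o \cite{DLRZ} proved that a $C^*$-algebra $A$ carrying an action
$\alpha$ of $H$ is nuclear exactly when $A^\alpha$ is. They observed that
the hypotheses cannot simply be dropped, but this leaves open whether they
can be weakened.

Here we prove two converses. Actions are defined in \cite{DLRZ} by means of
the bounded counit, with no density condition. The first converse
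(Theorem \ref{nuclear}) is elementary and says that, in this setting, the
conclusion of \cite{DLRZ} holds if and only if the Haar state is faithful.

The second is our main result. It concerns arbitrary $H$ and uses only
continuous actions. Call a pair $(A,B)$ {\it nuclear} if $A\odot B$ has a
unique $C^*$-norm. The proof in \cite{DLRZ} treats one $B$ at a time, and so
shows that for coamenable $H$ the pair $(A,B)$ is nuclear whenever
$(A^\alpha,B)$ is. We show that this form of the theorem fails for
{\it every} non-coamenable $H$. More precisely, such an $H$ acts on a
separable unital $A$ in such a way that $A^\alpha$ has both the weak
expectation property (WEP) and the local lifting property (LLP), while $A$
has neither (Theorem \ref{main}). Hence the permanence of either property
characterizes coamenability (Corollary \ref{equiv}). We have not been able
to decide whether the permanence of nuclearity alone, for continuous actions
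only, does so too.

Further permanence results, for compact groups or under amenability
hypotheses, are found in \cite{Ka,SZ} and, for the WEP of crossed products,
in \cite{BF,BB}. In the converse direction, a reduced compact quantum group
with tracial Haar state is coamenable as soon as it is nuclear \cite{R}.
Without the trace this seems to be open, and the known criteria supplement
nuclearity or injectivity by an equivariance condition or by the existence
of a suitable state \cite{SV,CN,NV}. Closest to our result is the theorem of
Vaes \cite{V} that a quantum group acting strictly outerly on an injective
factor is coamenable.

We borrow from \cite{V} the actions on free Araki--Woods algebras, which
develop an idea of Ueda \cite{U}, and the principle that a trivial relative
commutant yields an invariant mean. We also adapt the cone technique by
which Pisier \cite{P,P2} obtained non-nuclear algebras with the WEP and the
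LLP. The new step is to lift the action to an algebra with well behaved
fixed points, along a homomorphism which need not be equivariant.
\medskip

\noindent{\bf Notation:}
\smallskip

We write $\odot$, $\otimes$ and $\oma$ for the algebraic, minimal and maximal
tensor products, $\iota$ for identity maps, and $F$ for the full
$C^*$-algebra of the free group on countably many generators. Homomorphisms
preserve the involution.

\section{Basic Results}
By Kirchberg's theorems \cite{K1,K2}, see also \cite{O}, $A$ has the WEP iff
$(A,F)$ is nuclear, and the LLP iff $(A,B(\ell^2))$ is nuclear. Moreover
$B(\ell^2)$ has the WEP, $F$ has the LLP, and
\begin{equation}\label{kirch}
\text{a pair is nuclear if one member has the WEP and the other the LLP.}
\end{equation}
Both properties pass to opposite algebras, unitizations, finite direct sums
and tensor products with commutative algebras. A quotient of an algebra with
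the WEP is said to be QWEP.

A $C^*$-subalgebra $X\subset Y$ is {\it relatively weakly injective}
(r.w.i.) if $X\oma B\to Y\oma B$ is injective for every $B$. In that case
$(X,B)$ is nuclear whenever $(Y,B)$ is. The relation is transitive, and the
range of a conditional expectation is r.w.i. The closure $X$ of an increasing
union of r.w.i.\ subalgebras $X_m$ is r.w.i., since for $t\in X_m\odot B$
\[
\|t\|_{X\oma B}\le\|t\|_{X_m\oma B}=\|t\|_{Y\oma B}\ .
\]
Finally, every separable subset of $Y$ lies in a separable r.w.i.\
subalgebra (\cite{O}, Proposition 3.4).

\begin{lemma}\label{pull}
Let $\pi:D\to Q$ be a homomorphism and $X\subset\pi(D)$ a $C^*$-subalgebra
which is r.w.i.\ in $Q$. Then $\pi^{-1}(X)$ is r.w.i.\ in $D$.
\end{lemma}
\begin{proof}
Let $t\in\pi^{-1}(X)\oma B$ have image $0$ in $D\oma B$. Its image in
$Q\oma B$ vanishes, hence so does its image in $X\oma B$. As $\oma$ is exact,
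$t$ belongs to $(\ker\pi)\oma B$, and this algebra embeds in $D\oma B$. So
$t=0$.
\end{proof}

As in \cite{DLRZ}, a conditional expectation $\E$ on $A$ is {\it stably
faithful} if the extension $\tilde\E$ of $\E\odot\iota$ to $A\oma B$ is
faithful for every $B$. The next statement is what the proof of
\cite{DLRZ}, Proposition 1, gives for a fixed $B$.

\begin{proposition}\label{stably}
Let $\E:A\to A_0$ be a stably faithful conditional expectation. Then $(A,B)$
is nuclear iff $(A_0,B)$ is nuclear.
\end{proposition}
\begin{proof}
One implication holds because $A_0$ is r.w.i.\ in $A$. If $(A_0,B)$ is
nuclear, the quotient map $q:A\oma B\to A\otimes B$ is isometric on the
closure of $A_0\odot B$, which is the range of $\tilde\E$. Since
$q\circ\tilde\E=(\E\otimes\iota)\circ q$, every $x\in\ker q$ satisfies
$\tilde\E(x^*x)=0$, so $x=0$.
\end{proof}

We shall need algebras with the WEP and the LLP having a prescribed large
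quotient. For a set $S$, let $P_S$ be the universal unital $C^*$-algebra
generated by contractions $x_s$, $s\in S$. Contractions lift to contractions,
so unital homomorphisms from $P_S$ lift through unital surjections. In
particular, for countable $S$ the algebra $P_S$ is a retract of $F$ and has
the LLP. If $S'\subset S$, then $P_{S'}$ is a retract of $P_S$, as one sees by
sending the remaining generators to $0$.

\begin{lemma}\label{step}
Let $Q$ be unital and QWEP, $S$ countable, $\pi:P_S\to Q$ a unital
homomorphism, $\mathcal T\subset P_S\odot F$ a finite set and $\eta>0$. There
are a countable set $S'$ and unital homomorphisms $\theta:P_S\to P_{S'}$,
$\pi':P_{S'}\to Q$ such that $\theta$ is injective, $\pi'\circ\theta=\pi$ and
\[
\|(\theta\odot\iota)(t)\|_{\max}\le\|t\|_{\min}+\eta\ ,\qquad t\in\mathcal T\ .
\]
\end{lemma}
\begin{proof}
Choose a unital algebra $W$ with the WEP and a surjection $q:W\to Q$, and
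lift $\pi$ to a unital homomorphism $\sigma:P_S\to W$. Replacing $W$ by
$W\oplus B(\ell^2)$, with $q=0$ on the second summand, we may take $\sigma$
injective. Let $R$ be the unit ball of $W$, put $P=P_R$, and let $p:P\to W$
be the natural surjection, with kernel $I$. Pick contractions $y_s\in P$ with
$p(y_s)=\sigma(x_s)$ and an approximate unit $(e_\nu)$ of $I$ which is
quasicentral in $P$. Define unital homomorphisms
\[
\theta_\nu:P_S\to P\ ,\qquad \theta_\nu(x_s)=(1-e_\nu)y_s\ .
\]
They satisfy $p\circ\theta_\nu=\sigma$, so they are injective.

For a $C^*$-algebra $Y$, let $Y_\infty$ denote the bounded nets $(y_\nu)$ in
$Y$ modulo the null nets. Its norm is $\limsup_\nu\|y_\nu\|$. The positive
contraction $z=(1-e_\nu)\in P_\infty$ commutes with the constant nets and
annihilates those in $I$. Hence
\[
g\otimes p(y)\mapsto g(z)y\ ,\qquad g\in C_0(0,1],\ y\in P\ ,
\]
defines a homomorphism $C_0(0,1]\otimes W\to P_\infty$. Extend it unitally to
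the unitization $\hat W$ of this cone. The homomorphism
$\Theta=(\theta_\nu):P_S\to P_\infty$ factors through $\hat W$, by way of
$x_s\mapsto g_0\otimes\sigma(x_s)$ with $g_0$ the identity function. Since
$\hat W$ has the WEP,
\[
\|(\Theta\odot\iota)(t)\|_{P_\infty\oma F}\le\|t\|_{\min}\ ,\qquad
t\in P_S\odot F\ .
\]
Now $P_\infty$ and $F$ have commuting images in $(P\oma F)_\infty$, and
therefore
\[
\limsup_\nu\|(\theta_\nu\odot\iota)(t)\|_{P\oma F}\le\|t\|_{\min}\ .
\]
So some $\theta=\theta_\nu$ satisfies the required estimates in $P\oma F$.
Its range is separable, hence contained in $P_{S'}$ for a countable
$S'\subset R$. The estimates persist in $P_{S'}\oma F$ because $P_{S'}$ is a
retract of $P$. Let $\pi'$ be the restriction of $q\circ p$.
\end{proof}

\begin{proposition}\label{cover}
Let $Q$ be unital and QWEP and let $X\subset Q$ be a separable subset. There
are a separable unital $C^*$-algebra $D$ with the WEP and the LLP and a unital
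homomorphism $\pi:D\to Q$ such that $X\subset\pi(D)$.
\end{proposition}
\begin{proof}
Start with $D_1=P_{\mathbb N}$ and a unital homomorphism $\pi_1:D_1\to Q$
whose range contains $X$. Suppose that $D_1\subset\dots\subset D_m$ and
$\pi_m:D_m\to Q$ have been constructed, each $D_k$ being of the form $P_S$ with
$S$ countable. For each $k$ fix a sequence $(t_{k,i})_i$ in $D_k\odot F$ which is
dense in $D_k\oma F$. Lemma \ref{step}, with
$\mathcal T=\{t_{k,i}\,;\,k,i\le m\}$ and $\eta=1/m$, gives
$D_{m+1}\supset D_m$ and an extension $\pi_{m+1}$ of $\pi_m$.

Let $(D,\pi)$ be the inductive limit. The inclusions preserve minimal norms
and do not increase maximal norms. Thus
$\|t_{k,i}\|_{D\oma F}=\|t_{k,i}\|_{\min}$ for all $k,i$. These elements are
dense in $D\oma F$, so $D$ has the WEP. As each $D_k$ has the LLP, the two
norms of $D\odot B(\ell^2)$ agree on $\bigcup_k D_k\odot B(\ell^2)$, so $D$
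has the LLP too.
\end{proof}

\section{Quantum Group Actions and Nuclearity}
Let $H$ be a compact quantum group with comultiplication $\delta$ and Haar
state $\f$. We refer to \cite{W} for the following facts. The matrix elements
of the finite-dimensional unitary representations span a dense Hopf
$*$-algebra $\OO$, with counit $\epsilon$ and antipode $\kappa$. The GNS
representation $\pi_\f$, on the space $L^2(H)$ with cyclic vector $\xi_\f$, is
injective on $\OO$. Its range $H_r$ is a compact quantum group with faithful
Haar state, again written $\f$.

If $H$ acts faithfully and unitally on a Hilbert space $\mathcal L$, the
formula
\begin{equation}\label{V}
V(\pi_\f(x)\xi_\f\otimes\eta)=(\pi_\f\otimes\iota)(\delta(x))
(\xi_\f\otimes\eta)
\end{equation}
defines a unitary on $L^2(H)\otimes\mathcal L$, the regular representation.
So $\delta_r(y)=V(y\otimes1)V^*$ is an injective homomorphism satisfying
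\begin{equation}\label{fell}
\delta_r:H_r\to H_r\otimes H\ ,\qquad
\delta_r\circ\pi_\f=(\pi_\f\otimes\iota)\circ\delta\ .
\end{equation}
If $\epsilon$ is bounded for the norm of $H_r$, then
$(\epsilon\otimes\iota)\circ\delta_r$ inverts $\pi_\f$. Thus $H$ is coamenable
iff $\epsilon$ is bounded for the norm of $H_r$, as was shown in \cite{BMT}.

A {\it coaction} of $H$ on $A$, also referred to as an action, is an injective
homomorphism $\alpha:A\to A\otimes H$ with
$(\alpha\otimes\iota)\circ\alpha=(\iota\otimes\delta)\circ\alpha$. When
$\epsilon$ is bounded on $H$, this identity gives
$\alpha\circ(\iota\otimes\epsilon)\circ\alpha=\alpha$. Injectivity is then
equivalent to $(\iota\otimes\epsilon)\circ\alpha=\iota$, and we recover the
definition of \cite{DLRZ}. A coaction is {\it continuous} if
$\alpha(A)(1\otimes H)$ spans a dense subspace of $A\otimes H$. For any
coaction, the invariance of $\f$ makes
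\[
\E_\alpha=(\iota\otimes\f)\circ\alpha
\]
a conditional expectation onto
$A^\alpha=\{a\in A\,;\,\alpha(a)=a\otimes1\}$.

\begin{proposition}[\cite{DLRZ}, Proposition 6]\label{dlrz}
If $H$ is coamenable, $\E_\alpha$ is stably faithful for every coaction
$\alpha$.
\end{proposition}
\begin{proof}
The coaction induces a homomorphism
$\tilde\alpha:A\oma B\to(A\oma B)\otimes H$, which has the left inverse
$\iota\otimes\epsilon$. Since $\f$ is faithful, so is
$\tilde\E_\alpha=(\iota\otimes\f)\circ\tilde\alpha$.
\end{proof}

\begin{theorem}\label{nuclear}
For a compact quantum group $H$ with bounded counit the following are
equivalent:
\begin{itemize}
\item[\rm(i)] the Haar state is faithful;
\item[\rm(ii)] for every coaction, $A$ is nuclear iff $A^\alpha$ is nuclear;
\item[\rm(iii)] every unital $A$ having a coaction with $A^\alpha=\C1$ is
nuclear.
\end{itemize}
\end{theorem}
\begin{proof}
Propositions \ref{stably} and \ref{dlrz} give (i)$\Rightarrow$(ii), which is
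the theorem of \cite{DLRZ}, and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Applied to the coaction $\delta$, it shows that $H$ is nuclear.
With $I=\ker\pi_\f$, the kernel of $\pi_\f\otimes\iota$ on $H\otimes H$ is
therefore $I\otimes H$, and (\ref{fell}) yields $\delta(I)\subset I\otimes H$.
Consequently $\iota\otimes\delta$ restricts to a coaction $\alpha$ on
\[
A=F\otimes I+\C1\subset F\otimes H\ .
\]
Here $\E_\alpha$ is the restriction of $\iota\otimes\f(\cdot)1$, which
vanishes on $F\otimes I$. Hence $A^\alpha=\C1$, so $A$ and its ideal
$F\otimes I$ are nuclear. If $I\ne0$, the identity of $F$ factors through
$F\otimes I$ by completely positive contractions, which is impossible as $F$
is not nuclear. So $I=0$ and $\f$ is faithful.
\end{proof}

For $I\neq0$ the coaction just used is not continuous, and the argument says
nothing when $H=H_r$. The construction of the next two sections is free of
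both limitations.

\section{An Action on Fock Space}
In this section $H$ is not coamenable. Choose $x\in\OO$ with
$|\epsilon(x)|>\|\pi_\f(x)\|$, and a unitary representation
$u=(u_{ik})\in M_n(\OO)$ having $x$ in the span of its entries. Adding to $u$
its conjugate, we may suppose that the unital algebra $\OO_0$ generated by
the $u_{ik}$ is self-adjoint. Its closure $H_0$ in $H_r$ is a compact quantum
group with faithful Haar state, each of whose irreducible representations is
contained in a tensor power of $u$. The counit of $H_0$ is unbounded, since a
bounded character has norm one. We let $H_0$ act on $L=L^2(H_0)$.

\begin{lemma}\label{mean}
There is no state $m$ on $B(L)$ such that
\begin{equation}\label{inv}
(\iota\otimes m)\big(u^*(1\otimes T)u\big)=m(T)1\ ,\qquad T\in B(L)\ .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $m$ exists. The finite-dimensional unitary representations which
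satisfy (\ref{inv}) in place of $u$ are stable under direct sums and
subrepresentations. They are stable under tensor products $v_{13}w_{23}$ as
well: apply (\ref{inv}) for $w$ to the entries of $v^*(1\otimes T)v$, and then
(\ref{inv}) for $v$. So all finite-dimensional unitary representations of
$H_0$ satisfy (\ref{inv}). The unitary $V$ on $L\otimes L$ given by (\ref{V})
for $H_0$ is a direct sum of such representations, whence
\[
m\big((\omega\otimes\iota)(V^*(1\otimes T)V)\big)=\omega(1)m(T)\ ,\qquad
\omega\in B(L)_*\ .
\]
The von Neumann algebra generated by the first leg of $V$, with
comultiplication $T\mapsto V^*(1\otimes T)V$, is the discrete dual of $H_0$,
and $m$ restricts to an invariant mean on it. By Tomatsu's theorem \cite{T},
a reduced compact quantum group whose discrete dual has an invariant mean has
bounded counit. This is a contradiction.
\end{proof}

The matrix $(u_{ik}^*)$ becomes unitary on conjugation by a positive
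invertible scalar matrix \cite{W}. After a unitary change of basis there are
thus $r_1,\dots,r_n>0$ such that $(r_ir_k^{-1}u_{ik}^*)$ is unitary.

Let $\K$ be a Hilbert space with orthonormal basis $e_{jk},f_{jk}$, where
$j\ge1$ and $1\le k\le n$. On the full Fock space of $\K$, with vacuum
$\Omega$, let $\ell$ and $\rho$ denote left and right creation, and put
\[
c_{jk}=\ell(e_{jk})+r_k\ell(f_{jk})^*\ ,\qquad
d_{jk}=\rho(f_{jk})+r_k\rho(e_{jk})^*\ .
\]
The von Neumann algebra $M$ generated by the generalized circular elements
$c_{jk}$ is a free Araki--Woods algebra \cite{Sh}. Such algebras are QWEP by
a theorem of Pisier and Shlyakhtenko \cite{PS}, see also \cite{N}.

For basis vectors $a,b$ we have $[\ell(a),\rho(b)]=0$, while
$[\ell(a)^*,\rho(b)]$ is the projection onto $\C\Omega$ if $a=b$ and is $0$
otherwise. It follows that $d_{jk}\in M'$. By induction on the length of
tensors, $\Omega$ is cyclic for the unital $*$-algebra generated by either
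family. So $\Omega$ is cyclic and separating for $M$. We note that
\begin{equation}\label{cc}
c_{jk}c_{jl}^*\Omega=r_l\,e_{jk}\otimes f_{jl}+\delta_{kl}\,r_k^2\,\Omega\ .
\end{equation}

\begin{lemma}\label{comm}
Let $h_j=\sum_k c_{jk}c_{jk}^*$. An element of $M$ commuting with all $h_j$
is a scalar.
\end{lemma}
\begin{proof}
Put $s=\sum_k r_k^2$, $\zeta_j=\sum_k r_k\,e_{jk}\otimes f_{jk}$ and
$h_j'=\sum_k d_{jk}d_{jk}^*\in M'$. The norms of $h_j$ and $h_j'$ are bounded
independently of $j$. If $w$ is a word in the basis vectors, possibly empty,
in which the first index $j$ does not occur, then
\[
h_jw=\zeta_j\otimes w+sw\ ,\qquad h_j'w=w\otimes\zeta_j+sw\ .
\]
In particular $h_j\Omega=h_j'\Omega$. For two such non-empty words $w,w'$ we
have $\zeta_j\otimes w\perp w'\otimes\zeta_j$. Approximating by finite
combinations of words, we obtain
\[
\lim_j\|(h_j-h_j')\xi\|^2=2s\|\xi\|^2\ ,\qquad \xi\perp\Omega\ .
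\]
Let $z\in M$ commute with all $h_j$, and subtract a scalar so that
$z\Omega\perp\Omega$. Then $(h_j-h_j')z\Omega=z(h_j-h_j')\Omega=0$. Hence
$z\Omega=0$ and $z=0$.
\end{proof}

We now let $H_0$ act on $M$ as in \cite{V}, Proposition 3.1. Define a unitary
$v$ on $\K\otimes L$ by
\[
v(e_{jk}\otimes\eta)=\sum_i e_{ji}\otimes u_{ik}\eta\ ,\qquad
v(f_{jk}\otimes\eta)=\sum_i f_{ji}\otimes r_ir_k^{-1}u_{ik}^*\eta\ .
\]
Let $U$ be the unitary equal to $v_{1,p+1}v_{2,p+1}\cdots v_{p,p+1}$ on
$\K^{\otimes p}\otimes L$ and to $1$ on $\Omega\otimes L$. Then
$\beta(x)=U(x\otimes1)U^*$ is a normal injective homomorphism. It transforms
$\ell(e_{jk})$ and $\ell(f_{jk})$ as $v$ transforms $e_{jk}$ and $f_{jk}$, so
\begin{equation}\label{beta}
\beta(c_{jk})=\sum_i c_{ji}\otimes u_{ik}\ .
\end{equation}
Put $M^\beta=\{x\in M\,;\,\beta(x)=x\otimes1\}$. As $u$ is unitary,
$h_j\in M^\beta$.

For a unital $C^*$-subalgebra $X\subset M^\beta$, let $\CC(X)$ be the
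$*$-algebra generated by $X$ and the $c_{jk}$. Checking on generators, we find
\begin{equation}\label{coass}
\beta(\CC(X))\subset\CC(X)\odot\OO_0\ ,\qquad
(\beta\odot\iota)\circ\beta=(\iota\odot\delta)\circ\beta
\quad\text{on }\CC(X)\ .
\end{equation}
By the invariance of $\f$, the normal map
$\E_\beta=(\iota\otimes\f)\circ\beta$ sends the weakly dense algebra $\CC(X)$
into $M^\beta$. It is therefore a conditional expectation of $M$ onto
$M^\beta$.

\begin{lemma}\label{sep}
There is a separable unital $C^*$-subalgebra $X\subset M^\beta$ which is
r.w.i.\ in $M$ and satisfies $\E_\beta(\CC(X))=X$. In particular $h_j\in X$
for all $j$.
\end{lemma}
\begin{proof}
Choose inductively separable r.w.i.\ subalgebras
$\C1=X_1\subset X_2\subset\cdots$ of $M^\beta$ with
$\E_\beta(\CC(X_m))\subset X_{m+1}$, and let $X$ be the closure of their union.
Then $X$ is r.w.i.\ in $M^\beta$, hence in $M$. The equality holds because
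$\bigcup_m\CC(X_m)$ is norm dense in $\CC(X)$.
\end{proof}

\section{Quantum Group Actions and Nuclear Pairs}
We keep the assumptions and notation of the previous section, fix $X$ as in
Lemma \ref{sep} and write $\CC=\CC(X)$. Since $M$ is QWEP, Proposition
\ref{cover} provides a separable unital $D$ with the WEP and the LLP and a
unital homomorphism $\pi:D\to M$ with $\CC\subset\pi(D)$. No action on $D$ is
given, so we work with the translations on $D\otimes H_0$. Set
\[
D_0=\pi^{-1}(X)\ ,\qquad
\A=\{a\in D\odot\OO_0\,;\,(\pi\odot\iota)(a)\in\beta(\CC)\}\ ,
\]
and let $A$ be the closure of the $*$-algebra $\A$ in
$D\otimes H_0\subset D\otimes H_r$. It is separable and unital and contains
$D_0\otimes1$. As $\beta$ is isometric, we have a unital homomorphism
\[
\gamma=\beta^{-1}\circ(\pi\otimes\iota):A\to M\ ,
\]
and $\gamma(d\otimes1)=\pi(d)$ for $d\in D_0$.

\begin{lemma}\label{lift}
The restriction $\alpha$ of $\iota\otimes\delta_r$ to $A$ is a continuous
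coaction of $H$, and $\E_\alpha$ is faithful. Moreover $A^\alpha=D_0\otimes1$,
and this algebra has the WEP and the LLP.
\end{lemma}
\begin{proof}
The map $\alpha$ is injective because $\delta_r$ is. Let $a\in\A$, say
$(\pi\odot\iota)(a)=\beta(x)$ with $x\in\CC$. By (\ref{coass}),
\[
(\pi\odot\iota\odot\iota)(\alpha(a))=(\beta\odot\iota)(\beta(x))
\in\beta(\CC)\odot\OO_0\ .
\]
Expanding the last leg in a linear basis of $\OO_0$, we see that $\alpha(a)$
is a finite sum $\sum_p a_p\otimes b_p$ with $a_p\in\A$ and $b_p\in\OO_0$. So
$\alpha(A)\subset A\otimes H$, and the coassociativity of $\delta$ shows that
$\alpha$ is a coaction. It is continuous, since the antipode identity gives
$\sum_p\alpha(a_p)(1\otimes\kappa(b_p))=a\otimes1$.

The expectation $\E_\alpha$ is the restriction of $\iota\otimes\f(\cdot)1$,
which is faithful on $D\otimes H_r$. For $a$ as above,
$\pi((\iota\otimes\f)(a))=\E_\beta(x)\in X$. Thus
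$\E_\alpha(A)\subset D_0\otimes1$, and so $A^\alpha=D_0\otimes1$. By Lemma
\ref{pull}, $D_0$ is r.w.i.\ in $D$ and inherits both properties.
\end{proof}

\begin{proposition}\label{notpair}
The pair $(A,D^{\rm op})$ is not nuclear.
\end{proposition}
\begin{proof}
Let $J$ be the modular conjugation of $(M,\Omega)$. Since $\pi(D)''=M$, the
formula $\sigma(d)=J\pi(d)^*J$ defines a representation of $D^{\rm op}$ whose
commutant is $M$. Suppose that the pair is nuclear. Then
$a\otimes d\mapsto\gamma(a)\sigma(d)$ is a representation of
$A\otimes D^{\rm op}$. By Arveson's theorem it extends to a unital completely
positive map $\Psi$ on $(D\otimes B(L))\otimes D^{\rm op}$, which has
$A\otimes D^{\rm op}$ in its multiplicative domain. Therefore
$\Phi(z)=\Psi(z\otimes1)$ commutes with $\sigma(D^{\rm op})$, and we get a
unital completely positive map
\[
\Phi:D\otimes B(L)\to M\ ,\qquad
\Phi(aza')=\gamma(a)\Phi(z)\gamma(a')\quad (a,a'\in A)\ .
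\]

For $T\in B(L)$ the element $1\otimes T$ commutes with $D_0\otimes1$, so
$\Phi(1\otimes T)$ commutes with $\pi(D_0)=X$. By Lemmas \ref{comm} and
\ref{sep} it is a scalar $m(T)$. This defines a state $m$ on $B(L)$.

Choose $g_i\in D$ with $\pi(g_i)=c_{1i}$ and put
$a_k=\sum_i g_i\otimes u_{ik}$. By (\ref{beta}), $a_k\in\A$ and
$\gamma(a_k)=c_{1k}$. Also $g=\sum_i g_ig_i^*$ lies in $D_0$, because
$\pi(g)=h_1$. Let $T_{kl}$ be the entries of $u^*(1\otimes T)u$. From $uu^*=1$
we obtain
\[
\sum_{k,l}a_k(1\otimes T_{kl})a_l^*=g\otimes T=(g\otimes1)(1\otimes T)\ ,
\]
and an application of $\Phi$ gives
\[
\sum_{k,l}m(T_{kl})\,c_{1k}c_{1l}^*=m(T)\sum_k c_{1k}c_{1k}^*\ .
\]
The operators $c_{1k}c_{1l}^*$ are linearly independent by (\ref{cc}). Hence
$m(T_{kl})=\delta_{kl}\,m(T)$ for all $T$, contrary to Lemma \ref{mean}.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a compact quantum group whose Haar state is not faithful or whose
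counit is not bounded. Then $H$ has a continuous coaction $\alpha$ on a
separable unital $C^*$-algebra $A$, with $\E_\alpha$ faithful, such that
$A^\alpha$ has both the WEP and the LLP and $A$ has neither.
\end{theorem}
\begin{proof}
Take the coaction of Lemma \ref{lift}. The algebra $D^{\rm op}$ has both
properties. If $A$ had one of them, $(A,D^{\rm op})$ would be nuclear by
(\ref{kirch}), which Proposition \ref{notpair} excludes.
\end{proof}

\begin{corollary}\label{equiv}
For an arbitrary compact quantum group $H$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] the Haar state is faithful and the counit is bounded;
\item[\rm(ii)] $\E_\alpha$ is stably faithful for every coaction $\alpha$;
\item[\rm(iii)] for every coaction and every $C^*$-algebra $B$, the pair
$(A,B)$ is nuclear iff $(A^\alpha,B)$ is nuclear;
\item[\rm(iv)] for every coaction, $A$ has the WEP iff $A^\alpha$ has the WEP;
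\item[\rm(v)] for every coaction, $A$ has the LLP iff $A^\alpha$ has the LLP.
\end{itemize}
The equivalence persists if one admits only continuous coactions on separable
unital algebras with $\E_\alpha$ faithful.
\end{corollary}
\begin{proof}
Propositions \ref{dlrz} and \ref{stably} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). Conditions (iv) and (v) are the cases
$B=F$ and $B=B(\ell^2)$ of (iii). Each of them implies (i) by Theorem
\ref{main}, even when restricted to the smaller class of coactions.
\end{proof}

One question is left open: does every non-coamenable $H$ have a
{\it continuous} coaction with $A^\alpha$ nuclear and $A$ not nuclear? The
coaction $\delta_r$ on $H_r$ is an example unless $H_r$ is nuclear. The only
undecided case is thus that of a non-coamenable quantum group with nuclear
reduced algebra, should one exist. Theorem \ref{main} and Corollary
\ref{equiv} apply in that case as well.

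\begin{thebibliography}{99}

\bibitem{BMT} E. B\'edos, G. J. Murphy, L. Tuset, {\it Co-amenability of
compact quantum groups}, J. Geom. Phys. {\bf 40} (2001), 130--153.

\bibitem{BB} A. Bhattacharjee, A. Bhattacharya, {\it Weak expectations of
discrete quantum group algebras and crossed products}, arXiv:2208.14009.

\bibitem{BF} A. Bhattacharya, D. Farenick, {\it Crossed products of
$C^*$-algebras with the weak expectation property}, arXiv:1307.2595.

\bibitem{CN} J. Crann, M. Neufang, {\it Amenability and covariant injectivity
of locally compact quantum groups}, Trans. Amer. Math. Soc. {\bf 368} (2016),
495--513.

\bibitem{DLRZ} S. Doplicher, R. Longo, J. E. Roberts, L. Zsid\'o, {\it A remark
on quantum group actions and nuclearity}, Rev. Math. Phys. {\bf 14} (2002),
787--796; arXiv:math/0204029.

\bibitem{Ka} T. Katsura, {\it On $C^*$-algebras associated with
$C^*$-correspondences}, J. Funct. Anal. {\bf 217} (2004), 366--401.

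\bibitem{K1} E. Kirchberg, {\it On non-semisplit extensions, tensor products
and exactness of group $C^*$-algebras}, Invent. Math. {\bf 112} (1993),
449--489.

\bibitem{K2} E. Kirchberg, {\it Commutants of unitaries in UHF algebras and
functorial properties of exactness}, J. Reine Angew. Math. {\bf 452} (1994),
39--77.

\bibitem{NV} C.-K. Ng, A. Viselter, {\it Amenability of locally compact
quantum groups and their unitary co-representations}, Bull. London Math. Soc.
{\bf 49} (2017), 491--498.

\bibitem{N} A. Nou, {\it Asymptotic matricial models and QWEP property for
$q$-Araki--Woods algebras}, J. Funct. Anal. {\bf 232} (2006), 295--327.

\bibitem{O} N. Ozawa, {\it About the QWEP conjecture}, Internat. J. Math.
{\bf 15} (2004), 501--530; arXiv:math/0306067.

\bibitem{P} G. Pisier, {\it A non-nuclear $C^*$-algebra with the weak
expectation property and the local lifting property}, Invent. Math. {\bf 222}
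(2020), 513--544.

\bibitem{P2} G. Pisier, {\it On $C^*$-algebras with local lifting property and
weak expectation property}, arXiv:2507.06105.

\bibitem{PS} G. Pisier, D. Shlyakhtenko, {\it Grothendieck's theorem for
operator spaces}, Invent. Math. {\bf 150} (2002), 185--217.

\bibitem{R} Z.-J. Ruan, {\it Amenability of Hopf von Neumann algebras and Kac
algebras}, J. Funct. Anal. {\bf 139} (1996), 466--499.

\bibitem{Sh} D. Shlyakhtenko, {\it Free quasi-free states}, Pacific J. Math.
{\bf 177} (1997), 329--368.

\bibitem{SZ} A. Skalski, J. Zacharias, {\it Approximation properties and
entropy estimates for crossed products by actions of amenable discrete quantum
groups}, arXiv:0807.2827.

\bibitem{SV} P. M. So\l tan, A. Viselter, {\it A note on amenability of locally
compact quantum groups}, Canad. Math. Bull. {\bf 57} (2014), 424--430.

\bibitem{T} R. Tomatsu, {\it Amenable discrete quantum groups}, J. Math. Soc.
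Japan {\bf 58} (2006), 949--964.

\bibitem{U} Y. Ueda, {\it A minimal action of the compact quantum group
$SU_q(n)$ on a full factor}, J. Math. Soc. Japan {\bf 51} (1999), 449--461.

\bibitem{V} S. Vaes, {\it Strictly outer actions of groups and quantum
groups}, J. Reine Angew. Math. {\bf 578} (2005), 147--184;
arXiv:math/0211272.

\bibitem{W} S. L. Woronowicz, {\it Compact quantum groups}, in: Sym\'etries
quantiques (Les Houches, 1995), North-Holland, Amsterdam, 1998, 845--884.

\end{thebibliography}
\end{document}
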